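\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dom}{Dom}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}

\title{Relaxation times of non-reversible lifts via harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eberle and L\"orler showed that lifting a reversible diffusion reduces its relaxation time by no more than a square root, and that randomised Hamiltonian Monte Carlo attains this limit up to a constant for convex and mildly non-convex potentials. The hard part is a space-time Poincar\'e inequality, which they deduce from a quantitative divergence lemma. We give a short direct proof of this inequality, for every time horizon and with smaller constants. Each eigenfunction of the diffusion gives rise to a forced harmonic oscillator, and each oscillator is estimated by one integration by parts on its own time scale. No divergence equation is solved and no modified norm is constructed. The same viewpoint gives the square-root lower bound with a better constant.
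\end{abstract}

\section{Introduction}

A reversible Markov process can often be accelerated by giving it a velocity. For Markov chains this is formalised by the notion of a lift \cite{DHN,CLP}. Eberle and L\"orler \cite{EL} carried the notion over to diffusions and proved two matching results. First, the relaxation time of any lift is at least of the order of the square root of that of the diffusion \cite[Theorem~11]{EL}. Second, the Hamiltonian flow satisfies a space-time Poincar\'e inequality with explicit constants \cite[Theorem~23]{EL}, which makes randomised Hamiltonian Monte Carlo an optimal lift up to a constant \cite[Corollaries~25 and~27]{EL}. Almost all of the difficulty lies in the second result. The purpose of this note is to prove it by an elementary argument. We also prove the first result and the two corollaries.

We begin with the existing proofs. Space-time Poincar\'e inequalities were introduced into hypocoercivity by Albritton, Armstrong, Mourrat and Novack \cite{AAMN} and made quantitative by Cao, Lu and Wang \cite{CLW,LW}. The argument in \cite{EL} follows these works and proceeds by duality. A function of time and position is written as the divergence of a vector field that vanishes at both ends of the time interval and obeys sharp $H^1$ bounds. The existence of this field is the divergence lemma \cite[Lemma~20]{EL}, whose proof appeared separately in \cite{ELdiv}. There one solves a space-time Neumann problem, splits off the space-time harmonic functions, and treats these in four cases according to frequency and parity in time. Variants are given in \cite{BS,EGHLM}, and Lehec \cite{Lehec} found an operator-theoretic proof with a different dependence on the time horizon. Two recent methods \cite{FLL,EL26} avoid the divergence lemma by bounding the decay of the semigroup without passing through the space-time inequality; see Remark~\ref{rem:comparison}.

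Our argument is best seen for the potential $U(x)=\omega^2x^2/2$ on $\R$. The generator $\hat L=v\partial_x-\omega^2x\partial_v$ of the Hamiltonian flow rotates the functions $e=\omega x$ and $\phi=v$, which are orthonormal for the Gibbs measure:
\begin{equation}\label{eq:rotation}
    \hat Le=\omega\phi\,,\qquad \hat L\phi=-\omega e\,.
\end{equation}
So $f=a(t)e+b(t)\phi$ solves $\partial_tf=\hat Lf$ exactly when $a'=-\omega b$ and $b'=\omega a$. Velocity refreshment only sees $b$, and the task is to control $a$ by $b$. This is easy on a time interval of length about $1/\omega$. The first equation bounds the oscillation of $a$ on the interval, and the second, integrated against a bump function, bounds an average of $a$.

For a general potential, every non-constant eigenfunction $e$ of the overdamped generator has a partner $\phi$ for which \eqref{eq:rotation} holds up to an error with zero velocity average. Bochner's formula bounds these errors. We may therefore run the same argument for each eigenfunction, \emph{with a partition of the time interval adapted to its frequency}, and add up the results by Parseval's identity. The estimate on one piece of the partition uses nothing from outside that piece. Thus the ends of the time interval, which are the source of the difficulty in the divergence lemma, need no special treatment.

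The individual tools are known. Equations for the first two velocity moments underlie the method of H\'erau \cite{Herau} and of Dolbeault, Mouhot and Schmeiser \cite{DMS}. Eigenfunction expansions and Bochner's formula are used in \cite{CLW,ELdiv}, and Lemma~\ref{lem:flow} below is a standard computation that can be found, for instance, in \cite{FLL}. Subdividing an interval is the classical way to prove interpolation inequalities for derivatives \cite[Chapter~5]{AF}. For the entropy, Li and Lu \cite{LL} likewise combine an oscillation bound with a cut-off in time on subintervals. What we add is the observation that, applied one frequency at a time, these tools give the full inequality directly.

Section~\ref{sec:defs} collects the definitions, and Section~\ref{sec:lower} contains the lower bound. In Section~\ref{sec:upper}, which is independent of Section~\ref{sec:lower}, we prove the space-time Poincar\'e inequality (Theorem~\ref{thm:stpi}) and apply it to randomised Hamiltonian Monte Carlo. Apart from textbook facts, the only result we quote is that test functions form a core for the overdamped generator.

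\section{Lifts and relaxation times}\label{sec:defs}

The definitions in this section are those of \cite{EL}. Let $(P_t)$ be the semigroup on $L^2(\mu)$ of a diffusion on $\mathcal S$ that is reversible for a probability measure $\mu$. Let $(\hat P_t)$ be the semigroup on $L^2(\hat\mu)$ of a Markov process on $\mathcal S\times\mathcal V$ whose invariant probability measure $\hat\mu$ has first marginal $\mu$. The generators are $L$ and $\hat L$. All functions are real-valued, and we regard $L^2(\mu)$ as the subspace of $L^2(\hat\mu)$ of functions that do not depend on the velocity $v\in\mathcal V$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\hat\mu)$, and $L_0^2$ for the functions of mean zero.

\begin{defi}[Lift]
The semigroup $(\hat P_t)$ is a \emph{second-order lift} of $(P_t)$ if $\dom(L)\subseteq\dom(\hat L)$ and
\begin{equation}\label{eq:lift}
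    (\hat Lg,h)=0\,,\qquad(\hat Lg,\hat Lh)=-2(g,Lh)\qquad\text{for all }g,h\in\dom(L)\,.
\end{equation}
\end{defi}

\begin{defi}[Relaxation time and contractivity]
The \emph{relaxation time} is
\[
    t_\rel(\hat P)=\inf\{t\geq0\colon\norm{\hat P_tf}\leq e^{-1}\norm{f}\text{ for all }f\in L_0^2(\hat\mu)\}\,.
\]
We call $(\hat P_t)$ \emph{$T$-delayed exponentially contractive}, respectively \emph{exponentially contractive in $T$-average}, with rate $\nu>0$ if for all $f\in L_0^2(\hat\mu)$ and $t\geq0$,
\[
    \norm{\hat P_tf}\leq e^{-\nu(t-T)}\norm{f}\,,\qquad\text{respectively}\qquad
    \frac1T\int_t^{t+T}\norm{\hat P_sf}\diff s\leq e^{-\nu t}\norm{f}\,.
\]
A lift is \emph{$C$-optimal} if $t_\rel(\hat P)\leq\frac{C}{2\sqrt2}\sqrt{t_\rel(P)}$.
\end{defi}

For the reversible semigroup, $t_\rel(P)=1/\gap(L)$, where $\gap(L)$ is the infimum of $-(g,Lg)$ over unit vectors $g\in\dom(L)\cap L_0^2(\mu)$.

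\section{A lower bound for all lifts}\label{sec:lower}

In the example \eqref{eq:rotation}, the autocorrelation of $e$ is $\cos(\omega t)$. No lift can decorrelate faster. The proof adapts the speed limit of Mandelstam and Tamm \cite{MT} for unitary groups.

\begin{theo}[Square-root lower bound]\label{thm:lower}
Every second-order lift satisfies
\begin{equation}\label{eq:lower}
    t_\rel(\hat P)\geq\arccos(e^{-1})\sqrt{t_\rel(P)/2}\,.
\end{equation}
If it is $T$-delayed exponentially contractive, or exponentially contractive in $2T$-average, with rate $\nu$, then $\nu^{-1}+T\geq(2\gap(L))^{-1/2}$.
\end{theo}

\begin{proof}
Take a unit vector $g\in\dom(L)\cap L_0^2(\mu)$ and put $\omega=\norm{\hat Lg}$. By \eqref{eq:lift}, the infimum of $\omega$ over such $g$ is $\sqrt{2\gap(L)}$. The quadratic form $u\mapsto(u,\hat Lu)$ is non-positive and vanishes at $g$. Its first variation at $g$ is therefore zero, that is, $(g,\hat Lu)=-(\hat Lg,u)$ for $u\in\dom(\hat L)$. Hence $a(t)=(g,\hat P_tg)$ satisfies
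\[
    |a'(t)|=\big|\big(\hat Lg,\hat P_tg-a(t)g\big)\big|\leq\omega\sqrt{1-a(t)^2}\,.
\]
Thus $\arccos(\rho a)$ is $\omega$-Lipschitz for $0<\rho<1$, and in the limit so is $\arccos a$. As $a(0)=1$,
\[
    \norm{\hat P_tg}\geq a(t)\geq\cos(\omega t)\qquad\text{for }0\leq\omega t\leq\pi/2\,.
\]
This gives $t_\rel(\hat P)\geq\arccos(e^{-1})/\omega$ and $\int_0^\infty\norm{\hat P_tg}\diff t\geq1/\omega$. Under either contractivity assumption the last integral is at most $T+1/\nu$. In the delayed case, the integrand is at most $\min(1,e^{-\nu(t-T)})$. In the averaged case, integrating the assumption over $t\geq0$ gives $\int_0^\infty\min(1,\frac{s}{2T})\norm{\hat P_sg}\diff s\leq1/\nu$, and the remainder is at most $\int_0^{2T}(1-\frac{s}{2T})\diff s=T$. It remains to optimise over $g$.
\end{proof}

In place of $\arccos(e^{-1})\approx1.19$, the factor in \cite[Theorem~11]{EL} is $1/2$, and the singular value bound of \cite{EL26} gives $1-e^{-1}$.

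\section{Upper bounds for Hamiltonian lifts}\label{sec:upper}

From now on $\mu(\diff x)\propto e^{-U(x)}\diff x$ is a probability measure on $\R^d$, $\hat\mu=\mu\otimes\mathcal N(0,I_d)$, and $\Pi_v$ is the orthogonal projection onto $L^2(\mu)$, which integrates out $v$. The overdamped Langevin diffusion has generator $L=-\frac12\Lambda$, where $\Lambda=-\Delta+\nabla U\cdot\nabla$. We work under the hypotheses of \cite[Theorem~23]{EL}.

\begin{assu}\label{ass}\mbox{}
\begin{enumerate}[(i)]
    \item $U\in C^2(\R^d)$ and $\nabla^2U\succeq-\kappa_-I_d$ for some $\kappa_-\geq0$.
    \item There is $m>0$ with $m\norm{g}^2\leq\norm{\nabla g}^2$ for all $g\in H^1(\mu)\cap L_0^2(\mu)$.
    \item The operator $\Lambda$ has discrete spectrum.
\end{enumerate}
\end{assu}

Condition (iii) only serves to simplify the notation; see Remark~\ref{rem:spectrum}. As in \cite{EL}, we use that $(\Lambda,C_0^\infty(\R^d))$ is essentially self-adjoint on $L^2(\mu)$ whenever $U\in C^1(\R^d)$ \cite{Wielens}, and $\Lambda$ denotes its closure.

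In this section $\hat L$ is the generator on $L^2(\hat\mu)$ of the Hamiltonian flow $\dot x=v$, $\dot v=-\nabla U(x)$. By (i), $-U$ grows at most quadratically, so conservation of energy bounds $|v|$ linearly in $|x|$ along a trajectory, and the flow is global. Since it preserves $\hat\mu$, the operator $\hat L$ is closed and antisymmetric. Integration along trajectories shows that a $C^1$ function $F\in L^2(\hat\mu)$ lies in $\dom(\hat L)$, with
\[
    \hat LF=v\cdot\nabla_xF-\nabla U\cdot\nabla_vF\,,
\]
as soon as the right-hand side is square integrable.

\subsection{Two derivatives along the flow}

The first lemma contains the lift property and bounds the error in \eqref{eq:rotation}.

\begin{lemm}\label{lem:flow}
Every $g\in\dom(\Lambda)$ lies in $\dom(\hat L^2)$. With $Rg=\hat L^2g+\Lambda g$, we have
\[
    \Pi_v\hat Lg=\Pi_vRg=0\,,\qquad
    \norm{\hat Lg}^2=(g,\Lambda g)\,,\qquad
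    \norm{Rg}^2\leq2\norm{\Lambda g}^2+2\kappa_-(g,\Lambda g)\,.
\]
\end{lemm}

\begin{proof}
For $g\in C_0^\infty(\R^d)$ we have $\hat Lg=v\cdot\nabla g$, which gives the claims on $\hat Lg$, and $Rg=v\cdot\nabla^2g\,v-\Delta g$. Fix $x$ and diagonalise $\nabla^2g(x)$, with eigenvalues $\lambda_i$. Then $Rg=\sum_i\lambda_i(w_i^2-1)$ with independent standard normal $w_i$, and this has mean zero and variance $2\sum_i\lambda_i^2$. So $\Pi_vRg=0$ and $\norm{Rg}^2=2\norm{\nabla^2g}^2$, with the Frobenius norm on matrices. The identity $\nabla\Lambda g=\Lambda\nabla g+\nabla^2U\,\nabla g$ yields Bochner's formula and the required bound:
\[
    \norm{\Lambda g}^2=(\nabla\Lambda g,\nabla g)=\norm{\nabla^2g}^2+(\nabla^2U\,\nabla g,\nabla g)\geq\norm{\nabla^2g}^2-\kappa_-(g,\Lambda g)\,.
\]
For general $g$, take $g_n\in C_0^\infty(\R^d)$ converging to $g$ in the graph norm of $\Lambda$. By the bounds just proved, $\hat Lg_n$ and $\hat L^2g_n$ are Cauchy sequences. Since $\hat L$ is closed, all claims pass to the limit.
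\end{proof}

\subsection{An oscillator lemma}

The next inequality, for functions of one real variable, takes the place of the divergence lemma. We write $\norm{\cdot}_T$ for the norm of $L^2(0,T)$.

\begin{lemm}[Oscillator lemma]\label{lem:osc}
For all $\omega,T>0$ and $a,b\in H^1(0,T)$,
\[
    \norm{a}_T\leq\frac1\omega\norm{a'}_T+\sqrt{\frac65}\,\norm[\Big]{a-\frac{b'}{\omega}}_T+\sqrt{12}\Big(1+\frac1{\omega T}\Big)\norm{b}_T\,.
\]
\end{lemm}

\begin{proof}
Cut $[0,T]$ into $n=\lceil\omega T\rceil$ intervals of length $\ell=T/n$, so that
\begin{equation}\label{eq:mesh}
    \ell\leq\frac1\omega\qquad\text{and}\qquad\frac1{\omega\ell}\leq1+\frac1{\omega T}\,.
\end{equation}
On one such interval $I=[t_0,t_1]$, consider the probability density $\eta(s)=6(s-t_0)(t_1-s)/\ell^3$. It satisfies $\int_I\eta^2=6/(5\ell)$ and $\int_I(\eta')^2=12/\ell^3$. Since $\eta$ vanishes at both endpoints, an integration by parts gives, for $t\in I$,
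\[
    a(t)=\int_I\big(a(t)-a(s)\big)\eta(s)\diff s+\int_I\Big(a-\frac{b'}\omega\Big)\eta\diff s-\frac1\omega\int_Ib\,\eta'\diff s\,.
\]
We use $|a(t)-a(s)|\leq\sqrt\ell\,\norm{a'}_{L^2(I)}$ in the first term and the Cauchy--Schwarz inequality in the other two. As $\norm{a}_{L^2(I)}\leq\sqrt\ell\,\sup_I|a|$, we obtain
\begin{equation}\label{eq:cell}
    \norm{a}_{L^2(I)}\leq\ell\,\norm{a'}_{L^2(I)}+\sqrt{\frac65}\,\norm[\Big]{a-\frac{b'}\omega}_{L^2(I)}+\frac{\sqrt{12}}{\ell}\norm[\Big]{\frac b\omega}_{L^2(I)}\,.
\end{equation}
By the triangle inequality in $\R^n$, the same bound holds with $[0,T]$ in place of $I$. Now insert \eqref{eq:mesh}.
\end{proof}

\subsection{The space-time Poincar\'e inequality via oscillators}

Fix $T>0$. For functions $f$ of $(t,x,v)$ we extend the notation above by $\norm{f}_T^2=\int_0^T\norm{f(t)}^2\diff t$, and we let $\bar f=\frac1T\int_0^T(f(t),1)\diff t$ be the space-time mean. Set
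\[
    Af=-\partial_tf+\hat Lf\,,\qquad\dom(A)=H^1\big(0,T;L^2(\hat\mu)\big)\cap L^2\big(0,T;\dom(\hat L)\big)\,.
\]

\begin{theo}[Space-time Poincar\'e inequality]\label{thm:stpi}
Under Assumption~\ref{ass}, for every $T>0$ and $f\in\dom(A)$,
\[
    \norm{f-\bar f}_T^2\leq C_0(T)\norm{Af}_T^2+C_1(T)\norm{f-\Pi_vf}_T^2\,,
\]
where
\[
    C_0(T)=\max\Big(\frac6m,\frac{T^2}{\pi^2}\Big)\qquad\text{and}\qquad
    C_1(T)=113+12\,\frac{\kappa_-}m+\frac{60}{mT^2}\,.
\]
\end{theo}

This contains \cite[Theorem~23]{EL}, where the two constants are
\[
    38T^2+\frac{140}m\qquad\text{and}\qquad1315+300\,\kappa_-\max\Big(\frac1m,\frac{T^2}{\pi^2}\Big)+\frac{7284}{mT^2}\,.
\]

\begin{proof}
Subtracting a constant, we may assume $\bar f=0$. Write $f^\perp=f-\Pi_vf$.

\emph{Step 1: the oscillators.} Let $e_0=1,e_1,e_2,\dots$ be an orthonormal basis of $L^2(\mu)$ with $\Lambda e_k=\omega_k^2e_k$, where $\omega_k\geq\sqrt m$ for $k\geq1$. For $k\geq1$ put $\phi_k=\hat Le_k/\omega_k$. By Lemma~\ref{lem:flow} and polarisation, $\Pi_v\phi_k=0$, the $e_k$ and $\phi_k$ together form an orthonormal system, and
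\[
    \hat Le_k=\omega_k\phi_k\,,\qquad\hat L\phi_k=-\omega_ke_k+\omega_k^{-1}Re_k\,.
\]
Define functions of time by
\[
    a_k=(f,e_k)\,,\quad b_k=(f,\phi_k)\,,\quad c_k=\omega_k^{-2}(f,Re_k)\,,\quad p_k=(Af,e_k)\,,\quad q_k=(Af,\phi_k)\,.
\]
For any $\psi\in\dom(\hat L)$, the function $(f,\psi)$ lies in $H^1(0,T)$, and by antisymmetry its derivative is $-(f,\hat L\psi)-(Af,\psi)$. Hence $a_0'=-p_0$, and for $k\geq1$,
\begin{equation}\label{eq:ode}
    a_k'=-\omega_kb_k-p_k\,,\qquad b_k'=\omega_k(a_k-c_k)-q_k\,.
\end{equation}

\emph{Step 2: one frequency.} Since $\int_0^Ta_0\diff t=0$, the Poincar\'e inequality on $[0,T]$ gives
\begin{equation}\label{eq:zero}
    \norm{a_0}_T^2\leq\frac{T^2}{\pi^2}\norm{p_0}_T^2\,.
\end{equation}
For $k\geq1$, inserting \eqref{eq:ode} into Lemma~\ref{lem:osc} and using $\omega_k\geq\sqrt m$ gives
\[
    \norm{a_k}_T\leq\frac{\norm{p_k}_T}{\sqrt m}+\sqrt{\frac65}\frac{\norm{q_k}_T}{\sqrt m}+\sqrt{\frac65}\norm{c_k}_T+(1+\sqrt{12})\norm{b_k}_T+\frac{\sqrt{12}}{\sqrt m\,T}\norm{b_k}_T\,.
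\]
The square of a sum of five terms is at most five times the sum of their squares, and $5(1+\sqrt{12})^2<100$. Therefore
\begin{equation}\label{eq:mode}
    \norm{a_k}_T^2\leq\frac6m\big(\norm{p_k}_T^2+\norm{q_k}_T^2\big)+6\norm{c_k}_T^2+\Big(100+\frac{60}{mT^2}\Big)\norm{b_k}_T^2\,.
\end{equation}

\emph{Step 3: summation.} At almost every time,
\begin{equation}\label{eq:bessel}
    p_0^2+\sum_{k\geq1}(p_k^2+q_k^2)\leq\norm{Af}^2,\quad
    \sum_{k\geq1}b_k^2\leq\norm{f^\perp}^2,\quad
    \sum_{k\geq1}c_k^2\leq2\Big(1+\frac{\kappa_-}m\Big)\norm{f^\perp}^2.
\end{equation}
The first two bounds are Bessel's inequality, as $b_k=(f^\perp,\phi_k)$. For the third, let $S=\sum_{k=1}^Nc_k^2$ and $g=\sum_{k=1}^Nc_k\omega_k^{-2}e_k$. Then $\norm{\Lambda g}^2=S$ and $(g,\Lambda g)\leq S/m$, so Lemma~\ref{lem:flow} yields
\[
    S=(f,Rg)=(f^\perp,Rg)\leq\norm{f^\perp}\sqrt{2(1+\kappa_-/m)S}\,,
\]
and we let $N\to\infty$. Finally, $\norm{f}_T^2=\norm{f^\perp}_T^2+\sum_{k\geq0}\norm{a_k}_T^2$ by Parseval's identity. Inserting \eqref{eq:zero} and \eqref{eq:mode}, and then the time integral of \eqref{eq:bessel}, proves the theorem.
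\end{proof}

\begin{rema}[Continuous spectrum]\label{rem:spectrum}
Theorem~\ref{thm:stpi} holds with the same constants without Assumption~\ref{ass}(iii). Let $\Omega=\sqrt\Lambda$ on $L_0^2(\mu)$, and for $n\geq1$ let $Q_n$ be the orthogonal projection of $L^2(\hat\mu)$ onto the spectral subspace $H_n$ of $\Omega$ for the interval $((n-1)/T,n/T]$. By Lemma~\ref{lem:flow}, $J=\hat L\Omega^{-1}$ extends to an isometry from $L_0^2(\mu)$ into $\ker\Pi_v$, and $K=R\Lambda^{-1}$ maps $L_0^2(\mu)$ into $\ker\Pi_v$ with squared norm at most $2(1+\kappa_-/m)$. The $H_n$-valued functions
\[
    a_n=Q_nf\,,\quad b_n=Q_nJ^*f\,,\quad c_n=Q_nK^*f\,,\quad p_n=Q_nAf\,,\quad q_n=Q_nJ^*Af
\]
therefore satisfy \eqref{eq:bessel} with squared norms in place of squares. Taking $\psi=h$ and $\psi=Jh$ with $h\in H_n$ in Step~1 gives \eqref{eq:ode} with $\Omega$ in place of $\omega_k$. The proof of \eqref{eq:cell} applies to vector-valued functions, with $\ell=T/n$ and $\Omega^{-1}b_n$ in place of $b/\omega$. As \eqref{eq:mesh} holds for every $\omega$ in the spectrum of $\Omega|_{H_n}$, we again obtain \eqref{eq:mode}, and we sum over $n$.
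\end{rema}

\subsection{Application to randomised Hamiltonian Monte Carlo}

Randomised Hamiltonian Monte Carlo \cite{BRSS} with refresh rate $\gamma>0$ has the generator $\hat L+\gamma(\Pi_v-I)$ with domain $\dom(\hat L)$. By Lemma~\ref{lem:flow}, its semigroup $(\hat P_t^{(\gamma)})$ is a lift of the overdamped Langevin semigroup $(P_t)$. We pass from Theorem~\ref{thm:stpi} to decay by the usual energy argument \cite{AAMN,CLW,EL}.

\begin{coro}[Decay rate]\label{cor:decay}
Under Assumption~\ref{ass}, for all $\gamma,T>0$ we have exponential contractivity of $(\hat P_t^{(\gamma)})$ in $T$-average with rate
\[
    \nu=\frac{\gamma}{\gamma^2C_0(T)+C_1(T)}\,,
\]
and $t_\rel(\hat P^{(\gamma)})\leq T+1/\nu$.
\end{coro}

\begin{proof}
By density it suffices to consider $u(t)=\hat P_t^{(\gamma)}f$ with $f\in\dom(\hat L)\cap L_0^2(\hat\mu)$. Then $u(t)$ has mean zero, $Au=\gamma u^\perp$ with $u^\perp=u-\Pi_vu$, and $\frac{\diff}{\diff t}\norm{u}^2=-2\gamma\norm{u^\perp}^2$. For $E(t)=\int_t^{t+T}\norm{u(s)}^2\diff s$, Theorem~\ref{thm:stpi} applied to $u(t+\cdot)$ gives
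\[
    E'(t)=-2\gamma\int_t^{t+T}\norm{u^\perp(s)}^2\diff s\leq-2\nu E(t)\,.
\]
Since $\norm{u}$ is non-increasing, both claims follow from
\[
    \norm{u(t+T)}\leq\frac1T\int_t^{t+T}\norm{u(s)}\diff s\leq\sqrt{E(t)/T}\leq e^{-\nu t}\norm{f}\,.\qedhere
\]
\end{proof}

\begin{coro}[Optimality]\label{cor:opt}
Suppose that Assumption~\ref{ass} holds, that $m=2\gap(L)$ is the best Poincar\'e constant, and that $\kappa_-\leq cm$. Then randomised Hamiltonian Monte Carlo is a $C$-optimal lift with
\begin{enumerate}[(i)]
    \item $C=6+24\sqrt{20+2c}$, if $\gamma=\sqrt{20m+2\kappa_-}$;
    \item $C=6+(252+24c)B$, if $1/B\leq\gamma/\sqrt m\leq B$ for some $B\geq1$.
\end{enumerate}
\end{coro}

\begin{proof}
As $t_\rel(P)=2/m$, $C$-optimality means $2\sqrt m\,t_\rel(\hat P^{(\gamma)})\leq C$. For $T=3/\sqrt m$ we have $C_0(T)=6/m$ and $C_1(T)\leq120+12\kappa_-/m$. By Corollary~\ref{cor:decay},
\[
    \sqrt m\,t_\rel(\hat P^{(\gamma)})\leq3+6\,\frac\gamma{\sqrt m}+\Big(120+12\,\frac{\kappa_-}m\Big)\frac{\sqrt m}\gamma\,,
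\]
which gives both values.
\end{proof}

The rate in Corollary~\ref{cor:decay} exceeds that of \cite[Corollary~25]{EL} for every $\gamma$ and $T$. In particular, the bound of \cite[Corollary~27]{EL} also follows for the refresh rate chosen there. For convex potentials, Corollary~\ref{cor:opt}(i) gives $C<114$, compared with $C\approx5733$ in \cite{EL}.

\begin{rema}[Other routes to the decay rate]\label{rem:comparison}
Rates of order $\sqrt m$ can also be reached without a space-time inequality. For Langevin dynamics, Fan, Li and Lu \cite{FLL} obtain them by the modified $L^2$ method of \cite{DMS}, with better numerical constants than ours for randomised Hamiltonian Monte Carlo. In addition to the content of Lemma~\ref{lem:flow}, they need a corrector, three operator bounds for it, and a choice of its weight that makes the modified norm both equivalent and dissipated. Eberle and L\"orler \cite{EL26} bound the singular value gap of the two-point motion and pass to relaxation times through a quantitative Gearhart--Pr\"uss theorem. Both methods estimate a given semigroup, whereas Theorem~\ref{thm:stpi} concerns every function in $\dom(A)$ on a time interval of any prescribed length. Beyond Lemma~\ref{lem:flow} and orthogonality, its proof uses only calculus on an interval.
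\end{rema}

\end{document}
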